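\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\asX}{\langle X\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\newtheorem{problem}[thm]{Problems}

\title[Veronese and PBW theorems for Yang-Baxter algebras]{Short proofs of the Veronese and PBW theorems for Yang-Baxter algebras}
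\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be the Yang-Baxter algebra of a finite nondegenerate involutive set-theoretic solution $(X,r)$ of the Yang-Baxter equation. Gateva-Ivanova presented its $d$-Veronese subalgebra by explicit quadratic relations, found minimal generators for the kernel of the Veronese map, and proved that $\cA$ is PBW exactly when $(X,r)$ is square-free. We give short proofs of these three theorems. Koszulity, the Noetherian property and the theory of braided monoids are replaced by the action of the symmetric group on words, a rewriting argument on blocks of length $d$, and a count of words of length three. One implication needs Rump's decomposition theorem, of which we include a proof.
\end{abstract}

\maketitle

\section{Introduction}

Linear solutions of the Yang-Baxter equation
\[
r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}
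\]
are a basic source of quantum groups and of the quadratic algebras on which they coact \cite{Ma88}. Drinfeld \cite{D} asked for solutions in which $r$ permutes the square of a set $X$. The theory of the nondegenerate involutive ones was founded by Etingof, Schedler and Soloviev \cite{ESS} and by Gateva-Ivanova and Van den Bergh \cite{GIVB}. Below, the word ``solution'' always refers to a finite solution of this kind.

A solution $(X,r)$ defines a quadratic algebra $\cA=\cA(\kk,X,r)$, its Yang-Baxter algebra. This is a Koszul Noetherian domain with the Hilbert series of a polynomial ring \cite{GIVB}, so one may view it as the coordinate ring of a noncommutative projective space and look for analogues of the classical embeddings. Veronese and Segre maps for a class of almost commutative algebras were studied in \cite{AGG}. For Yang-Baxter algebras, Gateva-Ivanova \cite{GIV} posed and solved the following problems.

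\begin{problem}
Let $(X,r)$ be a solution and let $d\geq2$.
\begin{enumerate}
\item Decide when $\cA$ is a PBW algebra for some enumeration of $X$.
\item Give generators and quadratic relations for the $d$-Veronese subalgebra $\cA^{(d)}$.
\item Realize $\cA^{(d)}$ as the image of another Yang-Baxter algebra, and determine the kernel.
\end{enumerate}
\end{problem}

The answers are the main results of that paper, Theorems 3.8, 4.12 and 5.4 in the arXiv version. They are reproved in full below as Theorems \ref{thm:PBW}, \ref{thm:relations} and \ref{thm:kernel}.

In \cite{GIV}, the proof that a PBW solution is square-free combines a structure theorem for monomial algebras \cite{GI12} with the left and right Noetherian properties of $\cA$. The converse is quoted from Rump \cite{rump}. The Veronese theorems are derived from the Koszulity of $\cA$, general results on Veronese subalgebras \cite{PoPo}, the braided monoids of \cite{GIM08}, and a three-step verification of linear independence. Gateva-Ivanova and Majid \cite{GIM24} later built on this strategy to treat other quadratic algebras, in particular those of idempotent braided sets.

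Our proofs rest on three observations. First, the PBW property forces equality in an elementary inequality for words of length three, and the equality case is square-free. Second, the $d$-Veronese solution is the action of a single permutation, the interchange of two blocks of length $d$. Third, a quadratic relation applied to a word meets at most two adjacent blocks. We quote no theorem about solutions or their algebras. The only deep outside result is Hall's solvability criterion for finite groups, which enters only in the proof of Rump's theorem.

The count in Proposition \ref{pro:PBW} appears to be new. The other tools are known. Lemma \ref{lem:J} is the mirror image of \cite[Proposition 1.7]{ESS} and gives the $I$-structure of \cite{GIVB}. Extending $r$ by block interchanges is standard, see \cite{GIM08} and \cite[Section 2]{LRV}. Lemma \ref{lem:blocks} is a direct proof, for monoids, of the classical fact that Veronese subalgebras of quadratic algebras are quadratic \cite{BF,PoPo}. Bases of relations indexed by non-normal words are used in \cite[Section 2]{GIM24}. The passage from decomposability to a PBW enumeration is due to Gateva-Ivanova \cite[Theorem 6.2]{GI04}.

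We prove Rump's theorem so that no part of Theorem \ref{thm:PBW} is left to a citation, and claim no novelty for that proof. The finite group in it is of the kind studied in \cite{Deh}, and the argument for its solvability is that of \cite[Theorem 2.15]{ESS} and \cite[Section 3]{LRV}. See also \cite{CMS} for a group-theoretic proof of a generalization.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:YB} describes the monoid of a solution and settles Problem (1). Section \ref{sec:Veronese}, which needs only Lemma \ref{lem:J} from Section \ref{sec:YB}, settles Problem (2), and Section \ref{sec:map} settles Problem (3). The last two sections contain the square-free case and an example.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is a field and $X=\{x_1<\dots<x_n\}$ is a nonempty finite set. We write $\asX$ for the free monoid on $X$, with the degree-lexicographic order, and $\kk\asX$ for the free algebra. Words of length $m$ are identified with elements of $X^m$.

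\subsection{Solutions and their Yang-Baxter algebras}

\begin{dfn}
Let $r\colon X^2\to X^2$ be a map, written $r(x,y)=({}^xy,x^y)$. The pair $(X,r)$ is a \emph{solution} of order $n$ if $r^2=\id$, the relation $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ holds on $X^3$, and all maps
\[
\cL_x\colon y\mapsto{}^xy \qquad\text{and}\qquad x\mapsto x^y
\]
are bijective. The last condition is called \emph{nondegeneracy}. A solution is \emph{square-free} if $r(x,x)=(x,x)$ for every $x$.
\end{dfn}

\begin{lem}\label{lem:fixed}
In a solution, $r(x,y)=(x,y)$ if and only if ${}^xy=x$. Hence $r$ has $n$ fixed points and $\binom n2$ orbits of size two, and $r(xy)<xy$ if and only if ${}^xy<x$.
\end{lem}

\begin{proof}
If $r(x,y)=(x,y')$, then $r(x,y')=(x,y)$. Thus $\cL_x(y)=x=\cL_x(y')$, and $y=y'$. The fixed points are therefore the pairs $(x,\cL_x^{-1}(x))$, and $r$ changes the first letter of every other pair.
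\end{proof}

A \emph{move} replaces a word $a\,xy\,b$ by $a\,r(xy)\,b$, where $x,y\in X$ and $a,b\in\asX$. The classes of words connected by moves form a monoid $S=\bigsqcup_{m\geq0}S_m$, graded by length. Its monoid algebra is the \emph{Yang-Baxter algebra}
\[
\cA=\cA(\kk,X,r)=\kk\asX/(\Re),\qquad \Re=\{xy-r(xy)\mid r(xy)<xy\}.
\]

\subsection{Normal monomials and PBW algebras}\label{sub:normal}

Let $\Nor(u)$ be the least word equal to $u$ in $S$. The word $u$ is \emph{normal} if $u=\Nor(u)$. Subwords of normal words are normal, and the set $\cN_m$ of normal words of length $m$ is in bijection with $S_m$.

A polynomial lies in $(\Re)$ exactly when its coefficients sum to zero on each class of words. So the leading monomials of the nonzero elements of $(\Re)$ are precisely the non-normal words, and our terminology agrees with that of Gr\"obner basis theory.

A generating set $G$ of an ideal is a \emph{Gr\"obner basis} if every leading monomial of the ideal contains the leading monomial of an element of $G$ as a subword. The algebra $\cA$ is \emph{PBW with generators $x_1,\dots,x_n$} if $\Re$ is a Gr\"obner basis of $(\Re)$. Call a word \emph{$2$-normal} if its subwords of length two are normal. The leading monomials of $\Re$ are the non-normal words of length two, so
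\begin{equation}\label{eq:PBW}
\cA\text{ is PBW with generators }x_1,\dots,x_n
\iff\text{every $2$-normal word is normal.}
\end{equation}

\section{The Yang-Baxter algebra of a solution and the PBW property}\label{sec:YB}

\subsection{Basic facts about the monoid $S$}

Let $r^{i,i+1}$ act on $X^m$ as $r$ in positions $i$ and $i+1$. These maps satisfy the Coxeter relations, so they define an action of the symmetric group $\Sigma_m$ on $X^m$, called the \emph{twisted action}. Its orbits are the elements of $S_m$.

For a word $u=z_1\cdots z_m$ put $\cL_u=\cL_{z_1}\cdots\cL_{z_m}$. The first coordinate of the braid relation says that $\cL_{xy}=\cL_{r(xy)}$. Hence $\cL_u$ depends only on the class of $u$ in $S$. Define
\[
J(u)=\bigl(z_1,\ \cL_{z_1}(z_2),\ \cL_{z_1z_2}(z_3),\ \dots,\ \cL_{z_1\cdots z_{m-1}}(z_m)\bigr),
\]
and let $\pi(u)$ be the sum of the entries of $J(u)$ in the free commutative monoid $\N_0^X$. Letting permutations of $X$ act entrywise on tuples and additively on $\N_0^X$, we have
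\begin{equation}\label{eq:cocycle}
J(uv)=\bigl(J(u),\,\cL_uJ(v)\bigr),\qquad \pi(uv)=\pi(u)+\cL_u\pi(v).
\end{equation}

\begin{lem}\label{lem:J}
The map $J\colon X^m\to X^m$ is a bijection which turns the twisted action into the usual permutation of entries. Consequently $\pi$ induces a bijection $S\to\N_0^X$, and
\[
|\cN_m|=|S_m|=\binom{n+m-1}{m}.
\]
\end{lem}

\begin{proof}
The letters of $u$ can be recovered from $J(u)$ from left to right, so $J$ is bijective. Let $r(x,y)=(x',y')$. Then $J(xy)=(x,x')$, and $J(x'y')=(x',x)$ because $r^2=\id$. Also $\cL_{xy}=\cL_{x'y'}$. By \eqref{eq:cocycle}, the move $axyb\mapsto ax'y'b$ interchanges the two corresponding entries of $J(axyb)$ and changes no other. The twisted orbits in $X^m$ therefore correspond to the multisets of size $m$ in $X$.
\end{proof}

\subsection{PBW Yang-Baxter algebras and square-free solutions}

Put $X_{\geq x}=\{y\in X\mid y\geq x\}$.

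\begin{pro}\label{pro:PBW}
The algebra $\cA$ is PBW with generators $x_1,\dots,x_n$ if and only if
\begin{equation}\label{eq:upper}
\cL_x(X_{\geq x})=X_{\geq x}\quad\text{for every }x\in X.
\end{equation}
In that case the normal words are the nondecreasing words $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:fixed}, the word $xy$ is normal exactly when $y$ belongs to $U(x)=\cL_x^{-1}(X_{\geq x})$. The size $|U(y)|=|X_{\geq y}|$ strictly decreases as $y$ increases. Among all subsets $B\subseteq X$ of size $|X_{\geq x}|$, the sum $\sum_{y\in B}|X_{\geq y}|$ is therefore minimized by $B=X_{\geq x}$ alone. So the number of $2$-normal words of length three is
\[
\sum_{x\in X}\sum_{y\in U(x)}|X_{\geq y}|
\ \geq\ \sum_{x\in X}\sum_{y\geq x}|X_{\geq y}|
=\binom{n+2}{3}=|\cN_3|,
\]
with equality only if $U(x)=X_{\geq x}$ for all $x$. If $\cA$ is PBW with these generators, equality holds by \eqref{eq:PBW}. This gives \eqref{eq:upper}.

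Conversely, under \eqref{eq:upper} the $2$-normal words are the nondecreasing ones. There are $\binom{n+m-1}{m}=|\cN_m|$ of them in length $m$, and they include all normal words. Hence they are all normal.
\end{proof}

To construct an order satisfying \eqref{eq:upper} we need Rump's theorem \cite[Theorem 1]{rump}. Its proof below uses the following textbook facts on finite groups, see \cite[Chapters 5 and 9]{Rob}.
\begin{enumerate}
\item[(G1)] (P.~Hall) A finite group is solvable if, for every prime $p$, it has a subgroup of $p$-power index and of order prime to $p$.
\item[(G2)] A maximal subgroup of a finite solvable group has prime power index. A maximal subgroup of a finite $p$-group is normal.
\end{enumerate}

\begin{lem}[Rump]\label{lem:Rump}
If $(X,r)$ is square-free and $n\geq2$, then the group generated by the maps $\cL_x$ is not transitive on $X$.
\end{lem}

\begin{proof}
Identify $S$ with $\N_0^X$ by $\pi$. The product becomes $a\circ b=a+\cL_a(b)$, and $\cL_{a\circ b}=\cL_a\cL_b$. Since $\cL_x(x)=x$, the $t$-th $\circ$-power of $x\in X$ is $tx$. Let $e=n!$. Then $\cL_{ex}=\id$, so $\cL_{ex+a}=\cL_{(ex)\circ a}=\cL_a$. Thus $\cL_a$ depends only on $a$ modulo $e$, and $\circ$ descends to $W=(\Z/e\Z)^X$. Left multiplications in $(W,\circ)$ are bijective, so it is a group, acting on $X$ through $\cL$.

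For each divisor $t$ of $e$, the set $tW$ is closed under $\circ$, so it is a subgroup of order $(e/t)^n$. It is generated by the elements $tx$, $x\in X$, because $c+ty=c\circ(t\,\cL_c^{-1}(y))$ for $c\in W$ and $y\in X$. Taking for $t$ the largest power of each prime dividing $e$, we see from (G1) that $W$ is solvable.

Suppose that $W$ is transitive on $X$. Choose a maximal subgroup $M$ containing a point stabilizer. Then $\Omega=W/M$ is a quotient of the $W$-set $X$, and $|\Omega|>1$ is a power of a prime $p$. Let $t$ be the largest divisor of $e$ prime to $p$. The $p$-group $P=tW$ has index prime to $|W:M|$. Hence $W=PM$, and $P$ is transitive on $\Omega$.

The stabilizers in $P$ of the points of $\Omega$ are conjugate proper subgroups, so by (G2) they all lie in one maximal subgroup of $P$. But every generator $tx$ of $P$ fixes $x$, and so fixes a point of $\Omega$. This is a contradiction.
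\end{proof}

\begin{thm}\label{thm:PBW}
Let $(X,r)$ be a solution. The algebra $\cA(\kk,X,r)$ is PBW for some enumeration of $X$ if and only if $(X,r)$ is square-free.
\end{thm}

\begin{proof}
Suppose that $\cA$ is PBW, and put $T(x)=\cL_x^{-1}(x)$. By \eqref{eq:upper}, $T(x)\geq x$. By Lemma \ref{lem:fixed}, $r$ fixes $(x,T(x))$. In particular $x^{T(x)}=T(x)$, so nondegeneracy shows that $T(x)$ determines $x$. A permutation $T$ of $X$ with $T(x)\geq x$ for all $x$ is the identity. Hence $r(x,x)=(x,x)$.

Conversely, let $(X,r)$ be square-free. We find an order satisfying \eqref{eq:upper} by induction on $n$, the case $n=1$ being trivial. For $n\geq2$, Lemma \ref{lem:Rump} gives a partition $X=X'\sqcup X''$ into nonempty sets preserved by every $\cL_x$. Since $x^y=\cL_{{}^xy}^{-1}(x)$, the map $r$ restricts to a square-free solution on each part. Order the two parts by induction, and place $X'$ before $X''$. Then \eqref{eq:upper} holds on $X$, and Proposition \ref{pro:PBW} applies.
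\end{proof}

\section{Generators and relations of the $d$-Veronese subalgebra}\label{sec:Veronese}

Fix a solution $(X,r)$, any enumeration of $X$, and an integer $d\geq2$. The \emph{$d$-Veronese subalgebra} of $\cA$ is $\cA^{(d)}=\bigoplus_{m\geq0}\cA_{md}$. Put
\[
N=\binom{n+d-1}{d},\qquad \cN_d=\{w_1<\dots<w_N\}.
\]

\subsection{The $d$-Veronese solution}

Let $\tau_{p,q}\in\Sigma_{p+q}$ interchange the first $p$ and the last $q$ entries of a tuple, keeping the order within each block. For $u\in X^p$ and $v\in X^q$, define ${}^uv\in X^q$ and $u^v\in X^p$ through the twisted action:
\[
\tau_{p,q}\cdot(uv)=({}^uv)(u^v).
\]
Moving a block in two stages gives
\[
{}^{ab}u={}^a({}^bu),\qquad (ab)^u=a^{{}^bu}\,b^u,\qquad
{}^a(uv)=({}^au)({}^{a^u}v),\qquad a^{uv}=(a^u)^v.
\]
These rules determine the operations from their values on letters, and they are the defining rules in \cite{GIM08,GIV}. So our operations agree with the ones used there.

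\begin{pro}\label{pro:solution}
The map $(u,v)\mapsto({}^uv,u^v)$ on $X^d\times X^d$ induces a map $r_d$ on $S_d\times S_d$ which preserves the product in $S$. The pair $(S_d,r_d)$ is a solution of order $N$.
\end{pro}

\begin{proof}
The permutation $\tau_{d,d}$ normalizes $\Sigma_d\times\Sigma_d$, whose twisted orbits form $S_d\times S_d$. So $r_d$ is well defined. It preserves the product because $\tau_{d,d}$ acts by moves. It is involutive and satisfies the braid relation because interchanges of adjacent blocks of length $d$ do so in $\Sigma_{2d}$ and $\Sigma_{3d}$.

By Lemma \ref{lem:J} and \eqref{eq:cocycle}, $J({}^uv)=\cL_uJ(v)$. Hence $v\mapsto{}^uv$ is a bijection of $X^d$. Now apply this to the opposite solution $(y,x)\mapsto(x^y,{}^xy)$. Reversal of words exchanges the twisted actions of the two solutions, up to the automorphism $(i,i+1)\mapsto(2d-i,2d-i+1)$ of $\Sigma_{2d}$, which fixes $\tau_{d,d}$. It follows that $u\mapsto u^v$ is a bijection of $X^d$ too. The induced maps on the finite set $S_d$ are surjective, hence bijective.
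\end{proof}

Transporting $r_d$ to $\cN_d$ gives the \emph{normalised $d$-Veronese solution} of \cite{GIV}:
\[
\rho(a,b)=\bigl(\Nor({}^ab),\Nor(a^b)\bigr),\qquad a,b\in\cN_d.
\]

\subsection{The presentation of $\cA^{(d)}$}

\begin{convention}
Let $F=\kk\langle w_1,\dots,w_N\rangle$ be the free algebra on the alphabet $\cN_d$. We identify its monomials of degree $m$ with the words in $X^{md}$ whose $m$ successive blocks of length $d$ are normal. This identification respects the orders and embeds $F$ in $\kk\asX$. We regard $\rho$ as a permutation of the quadratic monomials $w_iw_j$.
\end{convention}

Every normal word of length $md$ is a monomial of $F$. Therefore the natural map $F\to\cA$ has image $\cA^{(d)}$. Its kernel $I=\bigoplus_{m\geq2}I_m$ is spanned by the differences $u-\Nor(u)$, where $u$ runs over the monomials of $F$.

\begin{lem}\label{lem:blocks}
The ideal $I$ is generated by $I_2$.
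\end{lem}

\begin{proof}
For $u\in X^{md}$, let $[u]$ be the monomial of $F$ obtained by replacing each block by its normal form. Let $u'$ arise from $u$ by one move. If the move lies within a block, then $[u']=[u]$. Otherwise it meets two adjacent blocks, and
\[
[u]-[u']=a\,(w_iw_j-w_kw_l)\,b,
\]
where $a,b$ are monomials of $F$ and $w_iw_j=w_kw_l$ in $S$. In both cases $[u]-[u']\in(I_2)$. Any monomial $u$ of $F$ is joined to $\Nor(u)$ by moves, so $u-\Nor(u)=[u]-[\Nor(u)]\in(I_2)$.
\end{proof}

With $u$ running over the $N^2$ monomials $w_iw_j$, define
\begin{align*}
\cR_a&=\{u-\rho(u)\mid\rho(u)<u\},\\
\cR_{1a}&=\{u-\Nor(u)\mid\rho(u)<u\},\\
\cR_b&=\{u-\Nor(u)\mid\rho(u)\geq u,\ u\text{ is not normal}\}.
\end{align*}
By Lemma \ref{lem:fixed} for $\rho$, if $\rho(w_jw_i)=w_{i'}w_{j'}$, then $\rho(w_jw_i)<w_jw_i$ is equivalent to $w_{i'}<w_j$. So these are the three sets of relations in \cite{GIV}.

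\begin{thm}\label{thm:relations}
The algebra $\cA^{(d)}$ is quadratic, with the $N$ generators $w_1,\dots,w_N$.
\begin{enumerate}
\item Each of the disjoint unions $\cR=\cR_a\sqcup\cR_b$ and $\cR_1=\cR_{1a}\sqcup\cR_b$ is a basis of $I_2$, with $N^2-\binom{n+2d-1}{n-1}$ elements. The two sets are thus equivalent systems of linearly independent defining relations:
\[
\cA^{(d)}\cong F/(\cR)=F/(\cR_1).
\]
\item Each binomial has leading monomial $u$. Every monomial not fixed by $\rho$ occurs exactly once in $\cR_a$, and
\[
|\cR_a|=|\cR_{1a}|=\binom N2,\qquad
|\cR_b|=\binom{N+1}{2}-\binom{n+2d-1}{n-1}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We have $\rho(u)=u$ in $S$, so $u$ is not normal when $\rho(u)<u$. Hence each of $\cR$ and $\cR_1$ consists of exactly one binomial $u-u'$ for every non-normal quadratic monomial $u$, where $u'<u$ and $u'=u$ in $S$.

These binomials lie in $I_2$. They are linearly independent because their leading monomials are distinct. They span $I_2$ because repeating the replacement $u\mapsto u'$ ends at $\Nor(u)$. Their number is $N^2-|\cN_{2d}|$. Together with Lemmas \ref{lem:J} and \ref{lem:blocks}, this proves (1).

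The sets $\cR_a$ and $\cR_{1a}$ have one element for each $\rho$-orbit of size two. There are $\binom N2$ such orbits by Lemma \ref{lem:fixed}, and (2) follows.
\end{proof}

\section{Veronese maps and their kernels}\label{sec:map}

Let $(Y,r_Y)$ be the copy of $(\cN_d,\rho)$ on new letters $y_1<\dots<y_N$, with $y_i$ corresponding to $w_i$. This is the \emph{$d$-Veronese solution} of $(X,r)$. Write $\cA_Y=\cA(\kk,Y,r_Y)$.

\begin{thm}\label{thm:kernel}
The assignment $y_i\mapsto w_i$ defines an algebra homomorphism $v_{n,d}\colon\cA_Y\to\cA$ with image $\cA^{(d)}$. Its kernel is minimally generated by the $\binom{N+1}{2}-\binom{n+2d-1}{n-1}$ binomials
\[
y_iy_j-y_{i_0}y_{j_0},\qquad\text{where }\ w_iw_j-w_{i_0}w_{j_0}\in\cR_b.
\]
They are linearly independent in $\cA_Y$, and $y_iy_j>y_{i_0}y_{j_0}$.
\end{thm}

\begin{proof}
Renaming $y_i$ as $w_i$ identifies $\cA_Y$ with $F/(\cR_a)$. The map $v_{n,d}$ is then the projection $F/(\cR_a)\to F/I\cong\cA^{(d)}$, with kernel $I/(\cR_a)$. By Theorem \ref{thm:relations}, the image of $\cR_b$ generates this kernel and is a basis of its quadratic component $I_2/\Span_\kk\cR_a$. The kernel vanishes in lower degrees, so no smaller set generates it.
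\end{proof}

\section{The square-free case}

\begin{cor}
Let $(X,r)$ be square-free, and enumerate $X$ so that $\cA$ is PBW. Then $w_1,\dots,w_N$ are the nondecreasing words of length $d$, and $w_iw_j$ is non-normal exactly when the last letter of $w_i$ exceeds the first letter of $w_j$. The set $\cR$ is a Gr\"obner basis of $I$, so $\cA^{(d)}$ is PBW with generators $w_1,\dots,w_N$.
\end{cor}

\begin{proof}
The first two assertions follow from Proposition \ref{pro:PBW}. Since $I\subseteq(\Re)$, a leading monomial of $I$ is not normal. It therefore has a descent, which must lie between two adjacent blocks $w_i,w_j$. Then $w_iw_j$ is the leading monomial of an element of $\cR$.
\end{proof}

\section{An example}

\begin{ex}
Let $X=\{x_1,x_2\}$, let $f$ be its transposition, and put $r(x,y)=(f(y),f(x))$. Then $\cA=\kk\asX/(x_2^2-x_1^2)$. There are five $2$-normal words of length three, while $|\cN_3|=4$, so the inequality in the proof of Proposition \ref{pro:PBW} is strict. The extra word is $x_2x_1^2$, which equals $x_1^2x_2$ in $S$.

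Take $d=3$. The generators of $\cA^{(3)}$ are
\[
w_1=x_1^3,\qquad w_2=x_1^2x_2,\qquad w_3=x_1x_2x_1,\qquad w_4=x_2x_1x_2,
\]
and $\pi$ sends them to $2x_1+x_2$, $x_1+2x_2$, $3x_1$ and $3x_2$. Since $\cL_{w_i}=f$, we get $\rho(w_iw_j)=w_{\sigma(j)}w_{\sigma(i)}$ with $\sigma=(1\,2)(3\,4)$. Hence
\begin{align*}
\cR_a=\{&w_2w_2-w_1w_1,\ \ w_3w_1-w_2w_4,\ \ w_3w_2-w_1w_4,\\
&w_4w_1-w_2w_3,\ \ w_4w_2-w_1w_3,\ \ w_4w_4-w_3w_3\},\\
\cR_b=\{&w_2w_1-w_1w_3,\ \ w_2w_4-w_1w_2,\ \ w_3w_3-w_1w_1\}.
\end{align*}
The three elements of $\cR_b$ generate the kernel of $v_{2,3}$. They play the role of the three quadrics defining the twisted cubic.
\end{ex}

\end{document}
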